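\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of Keller--Segel spikes]{Stability of spikes in the classical\\ and the fractional Keller--Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least energy solutions of
$$(-\e\Delta_N)^su+u=u^p,\quad u>0,\quad\hbox{in}~\Omega\subset\R^n,$$
were found by Lin--Ni--Takagi for $s=1$ and by Stinga--Volzone for $s=1/2$ as steady states of the Keller--Segel system with logarithmic sensitivity. We study their dynamical stability in the fully parabolic system, for small $\e$ and in an arbitrary smooth bounded domain. For the classical system in the plane we prove, for every $p>1$, that they are nonlinearly stable and that all nearby solutions converge to least energy steady states. The same holds for $p\le20/7$ in three dimensions, for $p\le2$ in the planar system with $s=1/2$, and for $p\le n/(n-s)$ for all $n\ge2$ and $0<s\le1$. In these ranges a nondegenerate boundary spike is stable exactly when its Morse index is one. Some restriction on $p$ is necessary: if $s>1/2$ and $n>2s$, the least energy spikes are unstable for $p$ close to the Sobolev exponent. The analysis rests on an order between radial functions that is preserved by the resolvent of the fractional Laplacian.
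\end{abstract}

\maketitle

\section{Introduction}

In 1988 C.-S. Lin, W.-M. Ni and I. Takagi \cite{LNT} proposed to describe aggregates of cells by the case $s=1$ of the problem
\begin{equation}\label{ell}
(-\e\Delta_N)^su+u=u^p,\quad u>0,\quad\hbox{in}~\Omega.
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a smooth bounded domain, $(-\e\Delta_N)^s$ is a spectral power of the Neumann Laplacian, $0<s\le1$, and $1<p<p_*:=(n+2s)/(n-2s)$, with $p_*=\infty$ if $n=2s$. The \emph{least energy solutions} are the solutions at the mountain pass level or, equivalently, those that minimize
$$J(v)=\frac{\av{(-\e\Delta_N)^sv+v,v}}{\|v\|_{L^{p+1}(\Omega)}^2}.$$
Ni and Takagi \cite{NT1,NT2} showed that, for $s=1$ and small $\e$, they consist of one spike, located near a most curved point of $\partial\Omega$. P. R. Stinga and B. Volzone \cite{SV} obtained spike solutions for $s=1/2$, and the other powers were treated in \cite{CT}.

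The motivation in these works is the Keller--Segel system with logarithmic sensitivity. In dimensionless form it reads
\begin{equation}\label{KS}
\begin{cases}
\rho_t=D\,\nabla\cdot(\nabla\rho-p\rho\nabla\log c),&\hbox{in}~\Omega\times(0,\infty),\\
c_t+(-\e\Delta_N)^sc+c=\rho,&\hbox{in}~\Omega\times(0,\infty),
\end{cases}
\end{equation}
with no flux of cells through $\partial\Omega$. The unknowns are the cell density $\rho$ and the concentration $c$ of the chemical, and $D>0$ is arbitrary and fixed. The mass $\int\rho$ is conserved, and the positive steady states are the positive multiples of $(u^p,u)$, where $u$ solves \eqref{ell}.

A steady state can represent an aggregate only if it is stable, and this is the question we address. It is not answered by the variational characterization of $u$, because $J$ does not provide a Lyapunov functional for \eqref{KS} and the linearized system is not self-adjoint. We shall see that the answer depends on $p$. Consider the following cases:
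\begin{equation}\label{range}
\begin{aligned}
&\hbox{(a)}\quad 1<p\le\frac n{n-s};\\
&\hbox{(b)}\quad 1<p\le\frac{4n+8s}{5n-8s},\quad\hbox{where}~n\le3s~\hbox{or}~(n,s)=(2,1/2);\\
&\hbox{(c)}\quad 1<p<\infty,\quad\hbox{where}~(n,s)=(2,1).
\end{aligned}
\end{equation}
Case (c) is the whole planar problem of \cite{LNT}. Case (b) contains the classical three dimensional system for $p\le20/7$ and the planar system of \cite{SV} for $p\le2$.

Our main result (Theorem \ref{main}) is that \emph{in each of the cases \eqref{range}, for small $\e$, every least energy steady state is nonlinearly stable, and every solution that starts near it converges to a least energy steady state}. No symmetry or nondegeneracy is assumed. In the same cases a nondegenerate boundary spike of Morse index $m$ has exactly $m-1$ unstable eigenvalues (Theorem \ref{index}). For $s=1$ this means that a spike at a nondegenerate critical point of the mean curvature is stable if and only if the point is a local maximum. In the opposite direction, \emph{if $s>1/2$, $n>2s$ and $p$ is close to $p_*$, then all least energy steady states are unstable for small $\e$} (Theorem \ref{unstable}). This applies to the classical system in every dimension $n\ge3$. We do not determine the exact set of stable exponents, and our basins of attraction depend on $\e$.

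As far as we know, nonlinear stability of these steady states had not been proved in any dimension $n\ge2$. The closest work is that of Sleeman, Ward and Wei \cite{SWW}, who studied the linear stability of spikes, for certain $p$ and $n$, in a model with local diffusion and saturated production of the chemical. Simulations for a related model are in \cite{Wang}. The stability theorems of \cite{CLW,CLWY} concern a chemical that is consumed, which leads to different steady states. For the shadow Gierer--Meinhardt system see \cite{NTY,Wei99}.

As in \cite{SWW,Wei99}, the limit $\e\to0$ leads to a nonlocal eigenvalue problem around the ground state $w$ in $\R^n$,
\begin{equation}\label{NLEP}
-(-\Delta)^s\psi-\psi+pw^{p-1}\psi-p\,\frac{\int w^{r-1}\psi}{\int w^r}\,w^p=\lambda\psi,
\end{equation}
in our case with $r=p$. For $s=1$, the cases $r=2$ and $r=p+1$ go back to Wei \cite{Wei99}, and Wei and Zhang \cite{WZ} gave sufficient conditions for stability when $2<r<p+1$. On the line, where $w$ is explicit, the case $r=p$ was solved in \cite{WW} and all $r$ have recently been classified in \cite{CKW}. For $n\ge2$ there is no formula for $w$, and for $s<1$ there is no ordinary differential equation either. We use instead a comparison principle for ratios of integrals over balls (Lemma \ref{order}). For positive functions the underlying order is the reversed hazard rate order of probability theory \cite{SS}.

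Section \ref{S2} contains the functional framework and the shape of least energy solutions. Section \ref{S3} is devoted to the limit problem \eqref{NLEP}. In Section \ref{S4} we locate the spectrum of the linearization of \eqref{KS}. The eigenvalues close to zero are controlled by an exact identity, so no expansion of $u$ in powers of $\e$ is needed. The main theorems are proved in Section \ref{S5}.

The letter $C$ stands for positive constants, and $a\sim b$ means $C^{-1}a\le b\le Ca$. We write $\av{\cdot,\cdot}$, $\|\cdot\|$ and $\perp$ for the Hermitian product, norm and orthogonality of $L^2$, and $\widehat K$ for the Laplace transform of $K$.

\section{Functional framework and shape of least energy solutions}\label{S2}

\subsection{The ground state}

On $\R^n$ let $B=(-\Delta)^s$ and $A=B+1$. We recall the following facts from \cite{Kwong} for $s=1$ and \cite{FLS} for $s<1$. Up to translations and multiples, $\av{Av,v}/\|v\|_{L^{p+1}}^2$ has a unique minimizer $w$, which is also the extremal of the corresponding Gagliardo--Nirenberg inequality. Normalized by $Aw=w^p$, it is positive, smooth, radially decreasing and integrable, and $x\cdot\nabla w\in H^{2s}$. Put
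$$W=w^{p-1},\qquad L=-A+pW,\qquad Q(\eta)=-\av{L\eta,\eta}.$$
The operator $L$ has essential spectrum $(-\infty,-1]$. It has exactly one positive eigenvalue $\mu_0$, which is simple and has a positive radial eigenfunction, and its kernel is spanned by the $\partial_iw$. Together with the minimality of $w$, this gives
\begin{equation}\label{Qpos}
Q(\eta)>0\quad\hbox{for all radial}~\eta\ne0~\hbox{with}~\eta\perp w^p.
\end{equation}
We set
$$I_k=\int w^k,\qquad\av f_k=\frac1{I_k}\int w^{k-1}f,\qquad Y=-x\cdot\nabla w,\qquad\Lambda=\frac w{p-1}-\frac Y{2s}.$$
Scaling and integration by parts give
\begin{equation}\label{ident}
\begin{gathered}
Lw=(p-1)w^p,\qquad LY=2s(w^p-w),\qquad L\Lambda=w,\\
\av Y_k=\frac nk,\qquad\av\Lambda_k=\theta_k:=\frac1{p-1}-\frac n{2sk},\qquad I_1=I_p,\qquad I_2=(p-1)\theta_{p+1}I_{p+1}.
\end{gathered}
\end{equation}

\subsection{The resolvent in expanding domains}

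Let $\e\le1$, and let $\Omega_\e$ be $\e^{-1/2}\Omega$ after a rigid motion. In $\Omega_\e$, equation \eqref{ell} becomes $A_\e u=u^p$ with $A_\e=(-\Delta_N)^s+1$. The semigroup $e^{-tA_\e}$ preserves positivity, so
\begin{equation}\label{dom}
|(\lambda+A_\e)^{-1}f|\le A_\e^{-1}|f|\quad\hbox{if}~\Re\lambda\ge0,\qquad\hbox{and}\qquad\int A_\e^{-1}f=\int f.
\end{equation}
Functions on $\Omega_\e$ are extended by zero. Limit functions on a half-space are identified with their even extensions to $\R^n$.

\begin{lemma}[Resolvent estimates]\label{res}\
\begin{enumerate}[$(1)$]
\item The kernel of $A_\e^{-1}$ is at most $G(x-y)$, where $G$ is independent of $\e$, belongs to $L^r$ for $1\le r<n/(n-2s)$, and is $O(|x|^{-n-2s})$ at infinity. If $s<1$, the kernel is at least $C^{-1}(1+|x-y|)^{-n-2s}$.
\item Let $\e_j\to0$ and let $\Omega_{\e_j}$ converge to $\R^n$ or to a half-space. If $f_j\to f$ weakly$*$ in $L^\infty$, respectively weakly in $L^2$, then $A_{\e_j}^{-1}f_j-A^{-1}f\to0$ in $L^\infty(\Omega_{\e_j}\cap B_R)$, respectively in $L^2(\Omega_{\e_j}\cap B_R)$, for every $R$.
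\end{enumerate}
\end{lemma}

\begin{proof}
For $s<1$ we have
\begin{equation}\label{stieltjes}
\frac1{1+z^s}=\int_0^\infty\frac{\pi_s(a)}{a+z}\,da,\qquad\pi_s(a)=\frac{\sin\pi s}{\pi}\,\frac{a^s}{1+2a^s\cos\pi s+a^{2s}}>0.
\end{equation}
Hence $A_\e^{-1}=\int_0^\infty k_s(t)e^{t\Delta_N}dt$ with $k_s(t)\sim\min\{t^{s-1},t^{-1-s}\}$, while $k_1(t)=e^{-t}$. By the Gaussian bounds of \cite{GS} and scaling, the Neumann heat kernel of $\Omega_\e$ lies between the two functions $C^{\pm1}(t^{-n/2}+\e^{n/2})\exp(-C^{\mp1}|x-y|^2/t)$. Since $\e^{n/2}\le C(1+|x-y|)^{-n}$ in $\Omega_\e$, integration in $t$ gives (1).

The analogue of (2) for $(a-\Delta_N)^{-1}$ follows from local elliptic estimates up to the boundary and the uniqueness of bounded, or $L^2$, solutions of the limit equation. This operator has norm at most $1/a$ and $\int\pi_s(a)\,da/a=1$, so (2) follows by dominated convergence.
\end{proof}

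\subsection{Spikes}

\begin{definition}
A solution $u$ of \eqref{ell} is a $\delta$--spike if $\e\le\delta$ and there is $P\in\partial\Omega$ such that $|u(x)-w((x-P)/\sqrt\e)|\le\delta$ for all $x\in\Omega$.
\end{definition}

We regard a $\delta$--spike as a function on $\Omega_\e$, with $P=0$ and inner normal $e_n$ at $P$.

\begin{proposition}[Shape of least energy solutions]\label{shape}
Given $\delta>0$, all least energy solutions are $\delta$--spikes if $\e$ is small enough.
\end{proposition}

\begin{proof}
We adapt the argument of \cite{NT1}. Let $u_j$ be least energy solutions with $\e_j\to0$. Testing the rescaled quotient with $A_\e^{-1}w^p$, centered at a boundary point, and using Lemma \ref{res}, we get
\begin{equation}\label{half}
\limsup_{j\to\infty}\int u_j^{p+1}\le\tfrac12I_{p+1}.
\end{equation}
Each $u_j$ is bounded by the usual subcritical bootstrap. For $r'$ slightly less than $(p+1)/(p-1)$ we have $r'>n/(2s)$, and
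$$\|u_j\|_{L^\infty}\le\|G\|_{L^r}\|u_j^p\|_{L^{r'}}\le C\|u_j\|_{L^\infty}^{p-(p+1)/r'}.$$
The last exponent is less than one, so $u_j\le C$. Also $\max u_j\ge1$, because $A_\e^{-1}1=1$.

Center $u_j$ at a maximum point. By Lemma \ref{res}(2), a subsequence converges locally uniformly, on $\R^n$ or on a half-space, to a positive solution $v\in L^{p+1}\cap L^\infty$ of $v=A^{-1}v^p$. Then $v\in H^s$, so $\int_{\R^n}v^{p+1}\ge I_{p+1}$, with equality only for translates of $w$. By \eqref{half}, the limit domain is a half-space and $v$ is a translate of $w$. Being even, it is centered on the boundary. Finally, if $u_j(x_j)$ did not tend to zero for some $|x_j|\to\infty$, centering at $x_j$ would produce a second nonzero limit, contrary to \eqref{half}. So the convergence is uniform.
\end{proof}

\begin{lemma}[Weighted Poincar\'e inequality]\label{poinc}
For small $\delta$, every $\delta$--spike satisfies $\int_{\Omega_\e}u\le C$ and
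$$\int_{\Omega_\e}u^p|f|^2\le\frac C\e\int_{\Omega_\e}u^p|\nabla f|^2\quad\hbox{whenever}~\int_{\Omega_\e}u^pf=0.$$
\end{lemma}

\begin{proof}
Given $0<\beta\le1/2$, we have $u^{p-1}\le\beta$ outside a fixed ball $B_R$ if $\delta$ is small. Thus $\int u=\int u^p\le C+\frac12\int u$. For the inequality it suffices to bound $\int u^p|f-f_0|^2$ for real $f$ and some constant $f_0$.

If $s=1$, we multiply $\Delta u=u-u^p$ by $u^{p-1}(f-f_0)^2$, integrate by parts and use Young's inequality to get
$$\int u^p(1-u^{p-1})(f-f_0)^2\le\frac1{p-1}\int u^p|\nabla f|^2.$$
The Poincar\'e inequality in $\Omega_\e\cap B_R$ completes this case.

Let $s<1$ and $\omega=(1+|x|)^{-n-2s}$. Lemma \ref{res}(1) gives $u\ge C^{-1}\omega$ and $G*\omega\le C\omega$. Hence $\sup(u/\omega)\le C_R+C\beta\sup(u/\omega)$, and taking $\beta$ small we find $u\sim\omega$. In the original variables we therefore need a uniform Poincar\'e inequality in $\Omega$ for the weight $\varpi=(\sqrt\e+|x-P|)^{-p(n+2s)}$. This weight is bounded below in $\Omega$, and bounded above away from $P$. In view of the unweighted inequality, it is enough to treat a fixed neighborhood of $P$. After flattening and reflection, this is a ball centered at $P$. Let $\bar f(r)$ be the spherical mean of $f$. The Poincar\'e inequality on spheres controls $f-\bar f$. The function $\pi(r)=r^{n-1}\varpi(r)$ increases up to some $r_0$ and then decreases, so $\pi(r)|\bar f(r)-\bar f(r_0)|^2\le C\int\pi|\bar f'|^2$. We integrate in $r$ and take $f_0=\bar f(r_0)$.
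\end{proof}

\subsection{The phase space}\label{phase}

Fix $q>2n$, and let $X^a$ be the scale of spaces with norms $\|(1-\Delta_N)^{a/2}f\|_{L^q}$. Then $X^1=W^{1,q}$, $X^{-1}=(W^{1,q'})'$ and $X^{1/2}\subset C(\overline\Omega)$, see \cite{Amann}. With $\gamma=1-s/4$, put
$$\X_0=X^{-1}\times X^{1-2s\gamma},\qquad\X=X^{1-s/2}\times X^1.$$
Thus $C^1(\overline\Omega)^2\subset\X\subset C(\overline\Omega)^2$. The diagonal linear part of \eqref{KS} is sectorial on $\X_0$ with compact resolvent. Its domain is contained in $(W^{1,q})^2$, and its fractional power space of order $\gamma$ is $\X$. The remaining terms, in weak form, are analytic from $\X\cap\{\min c>0\}$ to $\X_0$. So \eqref{KS} is a semilinear equation in the sense of \cite[Chapter 3]{Henry}. \emph{Stability and instability are meant in the sense of Lyapunov in $\X$.} In particular, stability includes the global existence of nearby solutions. By bootstrap, bounded solutions of \eqref{ell} belong to $X^{1+2s}$.

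\section{The limit eigenvalue problem: stability and instability}\label{S3}

Let $\mathcal X$ be the space of radial functions in $L^1(\R^n)\cap C_0(\R^n)$. The operator $W(\lambda+A)^{-1}$ is compact on $\mathcal X\subset L^2$ for $\Re\lambda>-1$. Hence $(\lambda-L)^{-1}$ is holomorphic on $\mathcal X$ in a neighborhood of $\{\Re\lambda\ge0\}$, except for a simple pole at $\mu_0$. Define
$$\chi_\lambda=(\lambda-L)^{-1}w^p,\qquad\D(\lambda)=1+p\av{\chi_\lambda}_p.$$
If $\D(\lambda)=0$, then $\chi_\lambda$ solves \eqref{NLEP} with $r=p$. By \eqref{ident} and by integrating the equation of $\chi_\lambda$,
\begin{equation}\label{D}
\D(0)=-\frac1{p-1},\qquad\D(\lambda)=(\lambda+1)\av{\chi_\lambda}_1.
\end{equation}

\subsection{An order for radial functions}

Write $m_f(r)=\int_{B_r}f$.

\begin{definition}
Let $f,\phi\in\mathcal X$ be real, with $\phi$ positive and nonincreasing. We write $f\succeq\phi$ if $m_f/m_\phi$ is nondecreasing, that is, if $fm_\phi\ge\phi\,m_f$.
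\end{definition}

This holds whenever $f/\phi$ is nondecreasing. The set $\{f:f\succeq\phi\}$ is a closed convex cone that contains $\pm\phi$. If $f\succeq\phi$ and $r>0$, then
\begin{equation}\label{split}
f_r:=f-\frac{m_f(r)}{m_\phi(r)}\,\phi\quad\hbox{satisfies}\quad m_{f_r}\le0~\hbox{on}~[0,r],\quad f_r\ge0~\hbox{on}~[r,\infty).
\end{equation}

\begin{lemma}[Comparison principle]\label{order}
Let $f\succeq\phi$, and let $a$ be bounded, continuous, radial and nonincreasing.
\begin{enumerate}[$(1)$]
\item If $a>0$, then $af\succeq a\phi$ and $\int af/\int a\phi\le\int f/\int\phi$. In particular, $\int w^{k-1}f/\int w^{k-1}\phi$ is nonincreasing in $k\ge1$.
\item $(\kappa+B)^{-1}f\succeq(\kappa+B)^{-1}\phi$ for all $\kappa>0$.
\item $e^{t(a-B)}f\succeq e^{t(a-B)}\phi$ for all $t>0$.
\item If $f\succeq w^p$, then $(-L)^{-1}f\succeq w$. In particular, $Y\succeq w$.
\end{enumerate}
\end{lemma}

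\begin{proof}
$(1)$ By \eqref{split} and the layer cake formula, $m_{af_r}(r)\le0\le(af_r)(r)$. Hence at the radius $r$ we have $m_{af}/m_{a\phi}\le m_f/m_\phi\le f/\phi$. This gives the first claim, and the second follows as $r\to\infty$.

$(2)$ Let $\mathcal R=(\kappa+B)^{-1}$. By \eqref{stieltjes} and scaling, $\mathcal R$ is a positive superposition of resolvents of $-\Delta$. So its kernel is positive, radially decreasing, and subharmonic away from the origin. In particular, $\mathcal R$ preserves nonnegative radially nonincreasing functions. Let $\omega_r$ be the uniform probability measure on $\partial B_r$. Then $\mathcal R\omega_r$ is radial and subharmonic in $B_r$, hence nondecreasing there, and $\mathcal R\omega_r(\varrho)=\mathcal R\omega_\varrho(r)$. Fix $r$ and put
$$\beta=\frac{\mathcal R\phi(r)}{m_{\mathcal R\phi}(r)}\le\frac1{|B_r|},\qquad\Xi=\mathcal R\omega_r-\beta\,\mathcal R\mathbf 1_{B_r}.$$
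Then $\int\phi\,\Xi=0$, and we must show that $\int f\,\Xi=\mathcal Rf(r)-\beta m_{\mathcal Rf}(r)\ge0$.

The function $\Xi$ is nondecreasing on $[0,r)$. It is nonnegative on $(r,\infty)$, because $\mathcal R\omega_{r'}(\varrho)\le\mathcal R\omega_r(\varrho)$ for $r'<r<\varrho$. Unless $\Xi=0$, there is therefore $r_1\in(0,r]$ such that $\Xi$ is negative and nondecreasing on $[0,r_1)$ and nonnegative outside. By \eqref{split} and the layer cake formula, the integrals of $f_{r_1}\Xi$ over $B_{r_1}$ and over its complement are both nonnegative. Their sum is $\int f\,\Xi$.

$(3)$ Apply (1) and (2) in $e^{t(a-B)}=\lim_{j\to\infty}[(1+tB/j)^{-1}e^{ta/j}]^j$.

$(4)$ Adding a multiple of $w^p$ to $f$ changes $(-L)^{-1}f$ by a multiple of $w$, so we may assume $f\perp w$. Then $A^{-1}f\perp w^p$. The operator $pA^{-1}W$ is compact, nonnegative and self-adjoint for the product $\av{A\cdot,\cdot}$. It preserves the space of radial functions orthogonal to $w^p$, and by \eqref{Qpos} its norm there is less than one. Thus $(-L)^{-1}f=\sum_{j\ge0}(pA^{-1}W)^jA^{-1}f$ in $H^s$. Every term is $\succeq w$, by (1), (2) and $A^{-1}w^p=w$. For the last claim take $f=2s(w-w^p)$.
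\end{proof}

\subsection{Stability}

\begin{theorem}[Stability of the limit problem]\label{limstab}
In each of the cases \eqref{range}, $\D$ has no zeros in $\{\Re\lambda\ge0\}$.
\end{theorem}

\begin{proof}
Suppose that $\D(\lambda)=0$ with $\Re\lambda\ge0$, and write $\chi=\chi_\lambda$. By \eqref{D},
\begin{equation}\label{zero}
\lambda\ne0,\qquad\av\chi_p=-\frac1p,\qquad\av\chi_1=0.
\end{equation}
Step 1 below covers (a), Steps 2--4 cover (b), and Step 5 covers the rest of (c).

\smallskip\noindent{\sc Step 1.} \emph{The case $p\le n/(n-s)$.} Put $\beta=n(p-1)/p$, so that $\beta\le s$. Define
$$L_0\psi=L\psi-(p-1)\av\psi_pw^p=(W-A)\psi+(p-1)W(\psi-\av\psi_pw).$$
We claim that $e^{tL_0}$ preserves the cone $\mathcal K=\{\psi\succeq w\}$. The semigroup $e^{t(W-A)}$ fixes $w$, so it preserves $\mathcal K$ by Lemma \ref{order}(3). If $\psi\in\mathcal K$, then $f=W(\psi-\av\psi_pw)$ satisfies $f\succeq w^p$ and $\int f=0$. So $m_f/m_{w^p}$ is nonpositive and nondecreasing. Since $m_{w^p}/m_w$ is positive and nonincreasing, $f\in\mathcal K$. The claim now follows from the Dyson series.

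The functional $\ell(\psi)=\av\psi_1-\av\psi_p$ is nonnegative on $\mathcal K$ by Lemma \ref{order}(1), and both $-w^p$ and $Y$ belong to $\mathcal K$. Hence $K(t):=-\ell(e^{tL_0}w^p)\ge0$. By \eqref{ident} we have $L_0w=0$, $L_0Y=(2s-\beta)w^p-2sw$ and $\ell(Y)=\beta$. Therefore
$$0\le\ell(e^{tL_0}Y)=\beta-(2s-\beta)\int_0^tK.$$
Thus $\int_0^\infty K\le1$, which implies $\Re\widehat K(\lambda)>-1$. On the other hand, the identity $(z-L_0)\chi_z=(1+(p-1)\av{\chi_z}_p)w^p$ gives
$$\big(1+(p-1)\av{\chi_z}_p\big)\widehat K(z)=\av{\chi_z}_p-\av{\chi_z}_1$$
for large $\Re z$, and by continuation for $z=\lambda$. By \eqref{zero} we get $\widehat K(\lambda)=-1$, a contradiction.

\smallskip\noindent{\sc Step 2.} \emph{The case $p<2$, $n\le3s$.} Until the end of this step we only assume $p<2$ and $\nu:=n/(4s)\le1$. Then $\theta_2>0$. Let $\Pi$ be the orthogonal projection onto the radial functions orthogonal to $w$, and on that space let
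$$T=-\Pi L\Pi,\qquad e=\frac{\Pi Lw}{\|w\|},\qquad\bar\mu=\frac{\av{Lw,w}}{I_2}=\frac1{\theta_{p+1}}.$$
The form $\av{L\cdot,\cdot}$ is nondegenerate on radial functions and has one positive direction. It is positive at $\Lambda$, since $\av{L\Lambda,\Lambda}=I_2\theta_2$. So it is negative on the $L$--orthogonal complement of $\Lambda$, which is $w^\perp$. Hence the spectrum of $T$ lies in $(0,\infty)$.

Set $E_k(t)=\av{e^{tL}w}_k$, $\jmath(t)=\av{e^{-tT}e,e}\ge0$ and $\Theta=\bar\mu+\widehat\jmath$. Eliminating the component of $e^{tL}w$ in $w^\perp$, we find
$$E_2'=\bar\mu E_2+\jmath*E_2,\qquad(z-\Theta(z))\widehat E_2(z)=1.$$
Here $\widehat E_k(z)=\av{(z-L)^{-1}w}_k$ is understood by continuation. As $\widehat E_k(0)=-\theta_k$, we have $\Theta(0)=1/\theta_2$.

Since $-Lw\succeq w$, Lemma \ref{order}(3) gives $-\partial_te^{tL}w\succeq e^{tL}w$. By Lemma \ref{order}(1), $E_p'/E_p\le E_2'/E_2$. So $F=1-E_p/E_2$ is nondecreasing and $F(0)=0$. As in Kaluza's theorem on reciprocal power series \cite{Kaluza}, it follows that
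$$K:=(FE_2)'-\bar\mu FE_2-\jmath*(FE_2)=F'E_2+F\,(\jmath*E_2)-\jmath*(FE_2)\ge0.$$
Its transform $\widehat K(z)=1-(z-\Theta(z))\widehat E_p(z)$ extends holomorphically to a neighborhood of $\{\Re z\ge0\}$, because $z-\Theta(z)$ vanishes at $\mu_0$. The Laplace transform of a nonnegative function is singular at its abscissa of convergence \cite[Chapter II, \S5]{Widder}. Hence $K$ is integrable and
$$|\widehat K(\lambda)|\le\widehat K(0)=1-\frac{\theta_p}{\theta_2}=\frac{p-1}p\cdot\frac{\nu(2-p)}{1-\nu(p-1)}\le\frac{p-1}p\,\nu.$$
By \eqref{zero}, $\lambda\widehat E_p(\lambda)=1+(p-1)\av\chi_p=1/p$. So the number $z_0=-\Theta(\lambda)/\lambda\ne0$ satisfies
\begin{equation}\label{disc}
|z_0-(p-1)|\le\nu(p-1).
\end{equation}

Now let $\nu\le3/4$. Then $|\arg z_0|\le\arcsin\frac34$. By the spectral theorem, $\Theta(\lambda)$ lies in the disc with diameter $[1/\theta_{p+1},1/\theta_2]$. Moreover $\theta_{p+1}\le2\theta_2$, because this is equivalent to $2\nu p(p-1)\le p+1$. Thus $|\arg\Theta(\lambda)|\le\arcsin\frac13$. Since $\Re\lambda\ge0$, we get $|\arg z_0|\ge\frac\pi2-\arcsin\frac13>\arcsin\frac34$, a contradiction.

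\smallskip\noindent{\sc Step 3.} \emph{The case $p<2$, $(n,s)=(2,1/2)$.} Let $y=1/(p-1)>1$ and $R=I_{2p}I_2/I_{p+1}^2$. From \eqref{disc} we have $\Re(1/z_0)\ge y/2$. With $T'=T+\bar\mu^{-1}\av{\cdot,e}e$, the formula for rank one perturbations gives $1/\Theta(\lambda)=\bar\mu^{-1}-\bar\mu^{-2}\av{(\lambda+T')^{-1}e,e}$. Hence $\Re(1/z_0)\le\bar\mu^{-2}\|e\|^2=R-1$, and so
\begin{equation}\label{Rbig}
R\ge R_*:=1+y/2.
\end{equation}

We contradict this with two sharp Gagliardo--Nirenberg inequalities. By Del Pino and Dolbeault \cite{DD}, the quotient $\int|v|^{2p}/(\|\nabla v\|^{p-1}\int|v|^{p+1})$ in $\R^2$ is maximized by $(1+|x|^2)^{-1/(p-1)}$. This gives
$$\frac{I_{2p}}{I_{p+1}}\le\frac2{p+1}\Big(\frac{p+1}{2\pi}\|\nabla w\|^2\Big)^{(p-1)/2}.$$
Next, $w$ maximizes $\int|v|^{p+1}/(\av{Bv,v}^{p-1}\|v\|^{3-p})$. The function $v=(1+|x|^2)^{-3/2}$ has Fourier transform proportional to $e^{-|\xi|}$, so $\av{Bv,v}=\|v\|^2=\pi/2$, and $\int v^{p+1}=2\pi/(3p+1)$. Therefore
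$$\frac{I_2}{I_{p+1}}\le\frac{3p+1}4\Big(\frac\pi2\,\frac{I_2}{\av{Bw,w}^2}\Big)^{(p-1)/2}.$$
We have $\|\nabla w\|=\|Bw\|$ and $Bw=w^p-w$, so \eqref{ident} gives
$$\frac{I_2\|\nabla w\|^2}{\av{Bw,w}^2}=1+b(R-1),\qquad b=\frac{(2y+1)^2}4.$$
Multiplying the two inequalities, we obtain
\begin{equation}\label{Rineq}
\frac{R^{2y}}{1+b(R-1)}\le\frac{2y+1}{4y}\Big(\frac{4y+3}{4y+2}\Big)^{2y}.
\end{equation}
The derivative in $R$ of the left side has the sign of $2y+b(2y(R-1)-R)$. For $R\ge R_*$ this is at least $2y+b(y^2-y/2-1)$, which is nonnegative: the bracket is positive for $y\ge3/2$, and for $1\le y\le3/2$ it is at least $-1/2$ while $b\le4$. By \eqref{Rbig}, then, \eqref{Rineq} holds with $R_*$ in place of $R$. Since $(2y+1)/(4y)\le3/4$, this implies
$$\Psi(y):=y\log\Big[\Big(1+\frac y2\Big)\frac{4y+2}{4y+3}\Big]-\frac12\log\frac{24+(2y+1)^3}{32}\le0.$$
But $\Psi(1)=\frac12\log\frac{2592}{2499}>0$. Also, by the inequality of arithmetic and geometric means, for $y\ge1$ we have
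$$\Psi'(y)\ge\log\frac97+\frac13-\frac{3(2y+1)^2}{24+(2y+1)^3}\ge\frac29+\frac13-6^{-1/3}>0.$$
This is a contradiction.

\smallskip\noindent{\sc Step 4.} \emph{The case $2\le p\le(4n+8s)/(5n-8s)$.} We start from a quadratic identity of the kind used in \cite{Wei99,WZ}. For any $p\ge2$ let
$$f=\frac{w^{p-1}}{I_p}-\frac{w^p}{I_{p+1}},\qquad\zeta=(-L)^{-1}f.$$
Then $f\perp w$, so $\zeta\perp w^p$ and $Q(\zeta)=\av\zeta_p$. We claim that we have a contradiction as soon as
\begin{equation}\label{crit}
p^2I_{p+1}\av\zeta_p\le4.
\end{equation}
Write $\chi=\eta+bw$ with $\eta\perp w^p$, and let $b'=\av\eta_p=\av{-L\eta,\zeta}$. Testing $\lambda\chi=L\chi-p\av\chi_pw^p$ with $\chi$ gives
$$\Re\lambda\,\|\chi\|^2=-Q(\eta)+\tfrac14p^2I_{p+1}|b'|^2-I_{p+1}\big|b+\tfrac12pb'\big|^2.$$
By \eqref{Qpos}, $|b'|^2\le Q(\eta)Q(\zeta)$. So \eqref{crit} forces $\Re\lambda=0$, $\eta\in\mathbb C\zeta$ and $b=-pb'/2$. Then $\chi$ is a complex multiple of a real function, so $\lambda$ is real. Thus $\lambda=0$, contrary to \eqref{zero}.

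Since $f/w^p$ is increasing, Lemma \ref{order} gives $\zeta\succeq w$ and $\av\zeta_p\le\av\zeta_2$. The last quantity is explicit, because $I_2\av\zeta_2=-\av{f,\Lambda}=\theta_{p+1}-\theta_p$. By \eqref{ident},
\begin{equation}\label{z2}
p^2I_{p+1}\av\zeta_2=\frac{np}{2s(p+1)-n(p-1)}.
\end{equation}
This is at most $4$ exactly when $p\le(4n+8s)/(5n-8s)$.

\smallskip\noindent{\sc Step 5.} \emph{The case $p>2$, $(n,s)=(2,1)$.} We verify \eqref{crit} again. Integrating $-L\zeta=f$ and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{z1}
I_1\big(\av\zeta_1-p\av\zeta_p\big)=\frac{I_{p-1}}{I_p}-\frac{I_p}{I_{p+1}}\ge0.
\end{equation}
Let $Z=Y-\frac2{p+1}w$ and $a=\av\zeta_2/\av Z_2>0$, and write $\zeta-aZ=wv$. Then $wv$ is orthogonal to $w$ and $w^p$, and
\begin{equation}\label{ode}
-\nabla\cdot(w^2\nabla v)=w^{p+1}\big((p-1)v+g\big),\qquad g=\frac1{I_pw}-\frac{2a}{w^{p-1}}+\hbox{const}.
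\end{equation}
As $g$ is a concave function of $1/w$, it is nondecreasing on some interval $[0,r_*]$ and decreasing afterwards. The right side of \eqref{ode} is $-(2a+o(1))w^2$ at infinity, and $w^2\nabla v\in W^{1,1}$. Integrating over $\{|x|>r\}$, we see that $v'(r)<0$ for large $r$.

Let $S$ be a bounded component of $\{v'\ne0\}$, and let $\bar v$ be the mean of $v$ over $S$ with weight $w^{p+1}$. Extend $v|_S$ continuously by constants, subtract its weighted mean over $\R^2$, multiply by $w$ and apply \eqref{Qpos}. We get $\int_Sw^2|\nabla v|^2>(p-1)\int_Sw^{p+1}(v-\bar v)^2$. Testing \eqref{ode} with $v-\bar v$ on $S$ then gives
$$\int_Sw^{p+1}g\,(v-\bar v)>0.$$
By Chebyshev's inequality, $g$ and $v$ cannot be monotone in opposite directions on $S$. So a bounded component where $v'<0$ ends beyond $r_*$, and no component where $v'>0$ can follow it. That is, $v$ is first nondecreasing and then nonincreasing.

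The two orthogonality conditions force $v$ to change sign at least twice. Hence $v\ge0$ on some interval $[r_1,r_2]$ with $0<r_1<r_2<\infty$, and $v\le0$ elsewhere. Choose $b_1,b_2$ so that $1-b_1t+b_2t^p$ vanishes at $t=w(r_1)$ and $t=w(r_2)$. Then $b_2>0$, and by convexity
$$\int wv=\int wv\,(1-b_1w+b_2w^p)\le0.$$
Thus $\av\zeta_1\le a\av Z_1=\frac{2p}{p-1}\av\zeta_2$. With \eqref{z1} and \eqref{z2}, this gives $p^2I_{p+1}\av\zeta_p\le p/(p-1)<4$.
\end{proof}

\subsection{Instability near the Sobolev exponent}

\begin{theorem}[Instability of the limit problem]\label{liminst}
Let $s>1/2$ and $n>2s$. If $p<p_*$ is close enough to $p_*$, then $\D(\lambda_1)>0$ for some $\lambda_1\in(0,\mu_0)$.
\end{theorem}

\begin{proof}
{\sc Step 1.} \emph{The critical equation.} The function $U=(1+|x|^2)^{-(n-2s)/2}$ solves $BU=\varkappa U^{p_*}$ for some $\varkappa>0$. Put
$$V=p_*\varkappa(1+|x|^2)^{-2s},\quad L_*=V-B,\quad Z=\frac{1-|x|^2}{1+|x|^2}\,U,\quad Y_*=\frac{n-2s}{2s}\,\frac U{1+|x|^2}.$$
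Both $Z$ and $Y_*$ are combinations of $U$ and $x\cdot\nabla U$. As in \eqref{ident}, we find
$$L_*Z=0,\qquad L_*Y_*=\varkappa U^{p_*},\qquad\int VY_*=\varkappa\int U^{p_*},\qquad\int VZ<0.$$
The bounded radial solutions of $L_*\phi=0$ are the multiples of $Z$, see \cite{DPS}. The hypothesis $s>1/2$ enters through the sign of $\int Y_*Z$. This is a positive multiple of the beta integral
\begin{equation}\label{beta}
\int_0^\infty\frac{(1-t)\,t^{n/2-1}}{(1+t)^{n-2s+2}}\,dt=\frac{2-4s}{n-4s+2}\,\mathrm B\Big(\frac n2,\frac n2-2s+2\Big)<0.
\end{equation}

Fix $\beta$ with $\max\{0,n-4s\}<\beta<n-2s$. Let $\mathcal Y$ be the space of continuous radial functions with finite norm $\sup(1+|x|)^\beta|\phi|$, and let $K_\lambda=(\lambda+B)^{-1}V$ for $\lambda\ge0$. These operators map the unit ball of $\mathcal Y$ to equicontinuous functions bounded by $CU$, so they are compact. Their kernels increase as $\lambda\downarrow0$, so $K_\lambda\to K_0$ in norm by Dini's theorem. Likewise $(\lambda+B)^{-1}Y_*\to B^{-1}Y_*$ in $\mathcal Y$. On $L^2(Vdx)\supset\mathcal Y$ the $K_\lambda$ are compact, self-adjoint and strictly decreasing in $\lambda$. So $1$ is a simple eigenvalue of $K_0$, and it continues to an eigenvalue $\kappa_\lambda<1$ of $K_\lambda$ for small $\lambda>0$. It follows that $\phi_\lambda=(1-K_\lambda)^{-1}(\lambda+B)^{-1}Y_*$ solves $(\lambda-L_*)\phi_\lambda=Y_*$ and
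$$(1-\kappa_\lambda)\phi_\lambda\to\frac{\int VZ\,B^{-1}Y_*}{\int VZ^2}\,Z=\frac{\int Y_*Z}{\int VZ^2}\,Z\quad\hbox{in}~\mathcal Y.$$
By \eqref{beta}, $\int V\phi_\lambda>0$ for small $\lambda>0$. The function $\chi_*=\lambda\phi_\lambda-Y_*$ solves $(\lambda-L_*)\chi_*=\varkappa U^{p_*}$. Since $V\chi_*$ is integrable, so is $\chi_*$, and
\begin{equation}\label{masspos}
\lambda\int\chi_*=\int V\chi_*+\varkappa\int U^{p_*}=\lambda\int V\phi_\lambda>0.
\end{equation}
The top of the spectrum of $L_*$ is positive, because $\av{L_*U,U}>0$. We fix a small $\lambda$ below it for which \eqref{masspos} holds.

\smallskip\noindent{\sc Step 2.} \emph{Passage to $p<p_*$.} Define $l$ by $l^{2s}w(0)^{p-1}=\varkappa$, and let $w_p(x)=w(lx)/w(0)$. Then $Bw_p+l^{2s}w_p=\varkappa w_p^p$ and $w_p\le w_p(0)=1$. Let $p\uparrow p_*$. By minimality $I_{p+1}$ stays bounded, and since $w(0)\ge1$,
$$\int w_p^{p+1}=\varkappa^{-\frac n{2s}}w(0)^{\frac{n(p-1)}{2s}-p-1}I_{p+1}\le C.$$
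The $w_p$ are equicontinuous because $Bw_p$ is bounded. By \eqref{ident}, $l^{2s}\int w_p^2\le C\theta_{p+1}\to0$, so $l\to0$. Every limit is thus a radial finite energy solution of the critical equation with value $1$ at the origin, and it equals $U$ by \cite{CLO}. By monotonicity, $w_p\to U$ uniformly.

In the new variables $l^{2s}L$ becomes $L_p=p\varkappa w_p^{p-1}-l^{2s}-B$, whose potential converges uniformly to $V$. In particular $\lambda_1:=l^{-2s}\lambda<\mu_0$ for $p$ near $p_*$. The operator $\lambda-L_*$ is invertible on the continuous radial functions with a limit at infinity. This follows from the Fredholm alternative, since iterating $\phi=K_\lambda\phi$ shows that an element of the kernel lies in $\mathcal Y$. Hence $\xi_p=(\lambda-L_p)^{-1}1$ converges uniformly to $\xi_*=(\lambda-L_*)^{-1}1$. As $\xi_*(\infty)=1/\lambda$, the $\xi_p$ are positive outside a fixed ball. By Fatou's lemma,
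$$\liminf_{p\uparrow p_*}\int(\lambda-L_p)^{-1}w_p^p=\liminf_{p\uparrow p_*}\int w_p^p\,\xi_p\ge\int U^{p_*}\xi_*=\frac1\varkappa\int\chi_*>0.$$
By \eqref{D}, $\D(\lambda_1)>0$.
\end{proof}

\section{The linearized Keller--Segel system}\label{S4}

Let $u$ be a $\delta$--spike, viewed on $\Omega_\e$. We set
$$L_u=pu^{p-1}-A_\e,\quad Q_u(\eta)=-\av{L_u\eta,\eta},\quad[\psi]_k=\frac{\int u^{k-1}\psi}{\int u^k},\quad\|h\|_u^2=\int u^p|h|^2.$$
Let $M=-\e^{-1}Du^{-p}\nabla\cdot(u^p\nabla\,\cdot\,)$ with the Neumann condition. It is self-adjoint and nonnegative in $L^2(u^pdx)$. For $0\le\tau\le1$, and for pairs $(\sigma,\psi)$ with $\int\sigma=0$, define
$$\LL_\tau(\sigma,\psi)=\big(-u^pM\phi,\ L_u\psi+\tau u^p\phi-(1-\tau)p[\psi]_{p+1}u^p\big),\qquad\phi=\frac\sigma{u^p}-p\frac\psi u.$$
Then $\LL:=\LL_1$ is the linearization of \eqref{KS} at $(u^p,u)$ for fixed mass. The other values of $\tau$ serve only to count eigenvalues. All the $\LL_\tau$ generate analytic semigroups and have compact resolvent in the subspace of $\X_0$ of zero mass.

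For $\Re\lambda\ge0$, let $h=\psi/u$ and let $\xi$ be the solution of $(\lambda+M)\xi=h-[\psi]_p$ with $\int u^p\xi=0$. By Lemma \ref{poinc} and the spectral theorem,
\begin{equation}\label{xi}
(1+|\lambda|)\|\xi\|_u+\e^{-1/2}\|\nabla\xi\|_u\le C\|h\|_u.
\end{equation}
The first component of $\LL_\tau(\sigma,\psi)=\lambda(\sigma,\psi)$, together with $\int\sigma=0$, says that $\phi=-p[\psi]_p-p\lambda\xi$. So, by elliptic regularity, the eigenvalue problem is equivalent to
\begin{gather}
(\lambda-L_u)\psi+p\tau\lambda u^p\xi=\alpha u^p,\label{red}\\
\alpha=-p\big(\tau[\psi]_p+(1-\tau)[\psi]_{p+1}\big).\label{alpha}
\end{gather}

\begin{lemma}[Compactness]\label{compact}
Let $u_j$ be $\delta_j$--spikes with $\delta_j\to0$. Let $\psi_j$ solve \eqref{red} with $\Re\lambda_j\ge0$, $\tau_j\in[0,1]$ and $\|h_j\|_{u_j}+|\alpha_j|=1$. Assume that $\lambda_j$ is bounded or that \eqref{alpha} holds. Then, along a subsequence, $(\lambda_j,\tau_j,\alpha_j)\to(\lambda,\tau,\alpha)$ and
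$$\psi_j\to\psi\ne0,\quad u_j^p\xi_j\to0\quad\hbox{in}~L^2,\qquad[\psi_j]_k\to\av\psi_k\quad\hbox{for}~k=p,p+1.$$
The even extension of $\psi$ solves $(\lambda-L)\psi=\alpha w^p$ in $\R^n$.
\end{lemma}

\begin{proof}
We omit the index $j$ where possible. By \eqref{red} and \eqref{xi}, $(\lambda+A_\e)\psi=u^pg$ with $\|g\|_u\le C$. Since $A_\e^{-1}u^p=u$, \eqref{dom} and the Cauchy--Schwarz inequality give $|\psi|^2\le u\,A_\e^{-1}(u^p|g|^2)$. Hence
$$\int u|h|^2=\int\frac{|\psi|^2}u\le\|g\|_u^2\le C.$$
We also have $\int u\le C$, and $u$ is uniformly small outside large balls. Therefore
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{j\to\infty}\int_{|x|>R}\big(u^p+u^p|h|^2+|\psi|^2\big)=0.
\end{equation}
If \eqref{alpha} holds, then $|\alpha|\le C\|h\|_u$, so $\|h\|_u$ is bounded below. By \eqref{tight}, so is $\|\psi\|$. As $|\lambda|\|\psi\|\le\|u^pg\|\le C$, the $\lambda_j$ are bounded in this case too.

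By \eqref{xi}, a subsequence of $\xi_j$ converges locally in $L^2$ to a constant. The constant is zero, by $\int u^p\xi=0$, $\|\xi\|_u\le C$ and \eqref{tight}. Thus $u^p\xi\to0$ in $L^2$. Finally, we apply Lemma \ref{res}(2) to $\psi=A_\e^{-1}(u^pg-\lambda\psi)$. With \eqref{tight} this gives the stated convergences and the limit equation. If the limit $\psi$ were zero, then $\alpha=0$ and $\|h_j\|_{u_j}\to0$, contrary to the normalization.
\end{proof}

\begin{theorem}[Eigenvalues in the right half-plane]\label{small}
Assume \eqref{range}. There are $r_0,\delta>0$ with the following property. Let $u$ be a $\delta$--spike and let $(\sigma,\psi)$ be an eigenfunction of $\LL_\tau$ with $\Re\lambda\ge0$. Suppose that $\tau\in\{0,1\}$ or $|\lambda|\le r_0$. Then $|\lambda|<r_0$, the function $\eta=\psi-[\psi]_{p+1}u$ is nonzero and orthogonal to $u^p$, and
\begin{equation}\label{key}
\lambda\mathcal Z=-Q_u(\eta),\qquad\hbox{where}\quad\mathcal Z=\av{\psi+p\tau u^p\xi,\eta}\quad\hbox{satisfies}\quad\Re\mathcal Z>0.
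\end{equation}
If $\lambda=0$, then $L_u\eta=0$.
\end{theorem}

\begin{proof}
Since $L_uu=(p-1)u^p$ and $\eta\perp u^p$, testing \eqref{red} with $\eta$ gives the identity in \eqref{key}. If $\lambda=0$, then $L_u\eta$ is a multiple of $u^p$, and testing with $u$ shows that it vanishes.

Let $\D_\tau(\lambda)=1+p\tau\av{\chi_\lambda}_p+p(1-\tau)\av{\chi_\lambda}_{p+1}$. As $\D_\tau(0)=-1/(p-1)$, we can fix $r_0>0$ so that no $\D_\tau$ vanishes in $\{|\lambda|\le r_0\}$. The function $\D_1$ has no zeros in $\{\Re\lambda\ge0\}$ by Theorem \ref{limstab}. Neither does $\D_0$: at a zero, writing $\chi_\lambda=\eta_0+bw$ with $\eta_0\perp w^p$, we have $\lambda\|\chi_\lambda\|^2=-Q(\eta_0)-I_{p+1}|b|^2<0$.

Suppose that the remaining claims fail along a sequence with $\delta_j\to0$, and apply Lemma \ref{compact}. The radial part $\psi^\sharp$ of the limit solves
$$(\lambda-L)\psi^\sharp=\alpha w^p,\qquad\alpha=-p\big(\tau\av{\psi^\sharp}_p+(1-\tau)\av{\psi^\sharp}_{p+1}\big).$$
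If $\lambda\ne\mu_0$, then $\psi^\sharp=\alpha\chi_\lambda$ and $\alpha\D_\tau(\lambda)=0$, so $\psi^\sharp=0$. If $\lambda=\mu_0$, testing with the positive eigenfunction gives $\alpha=0$. Then $\psi^\sharp$ is a multiple of that eigenfunction, and the formula for $\alpha$ gives $\psi^\sharp=0$ again.

So $\psi\ne0$ is orthogonal to all radial functions and $L\psi=\lambda\psi$. This forces $\lambda=0$. Moreover $[\psi_j]_{p+1}\to0$, so $\eta_j\to\psi$ in $L^2$ and $\mathcal Z_j\to\int_{x_n>0}|\psi|^2>0$. All the claims therefore hold for large $j$, a contradiction.
\end{proof}

\section{Nonlinear stability, Morse index and instability of spikes}\label{S5}

\subsection{Stability of least energy steady states}

\begin{theorem}[Stability and convergence]\label{main}
Let $\Omega$ be a smooth bounded domain, let $D>0$, and assume one of the cases \eqref{range}. There is $\e_0>0$ such that, for $\e<\e_0$ and every least energy solution $u$ of \eqref{ell}, the steady state $(u^p,u)$ of \eqref{KS} is stable. Every solution with initial data close enough to $(u^p,u)$ in $\X$ is global and converges in $\X$, as $t\to\infty$, to a positive multiple of $(\tilde u^p,\tilde u)$, where $\tilde u$ is a least energy solution.
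\end{theorem}

The limit $\tilde u$ may differ from $u$, as the rotations of a ball show.

\begin{proof}
By Proposition \ref{shape}, Theorem \ref{small} applies to $u$ for small $\e$. We fix such $\e$ and $u$, and from now on constants may depend on them. Write \eqref{KS} on $\Omega_\e$ as $\dot U=\mathcal F(U)$. Positive multiples of solutions are solutions, so we only need to consider data with mass $\int u^p$. Let $N$ be the real kernel of $L_u$. Its elements are orthogonal to $u^p$.

\smallskip\noindent{\sc Step 1.} \emph{Approximate steady states.} For positive $v$, put $\kappa(v)=\av{A_\e v,v}/\int v^{p+1}$ and $\mathcal G(v)=A_\e v-\kappa(v)v^p$. The rescaled quotient satisfies $J'(v)=2\|v\|_{L^{p+1}}^{-2}\mathcal G(v)$, and $\mathcal G'(u)\eta=-L_u\eta$ for $\eta\perp u^p$. The compression of $L_u$ to the orthogonal complement of $N\oplus\R u^p$ is Fredholm of index zero, and it is injective, as one sees by testing with $N$ and $u$. We apply the analytic implicit function theorem to $\mathcal G:X^{1+2s}\to X^1$. For small $a\in N$ we obtain $v(a)=u+a+O(|a|^2)$ such that
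$$v(a)-u-a\perp N\oplus\R u^p,\qquad\mathcal G(v(a))=g(a)+b(a)u^p,\quad g(a)\in N.$$
Since $\mathcal G(v)\perp v$, we have $|b|\le C|g|$. The function $E(a)=J(v(a))-J(u)$ is analytic and nonnegative, and $\nabla E=2\|v\|_{L^{p+1}}^{-2}\,g$. By the {\L}ojasiewicz inequality \cite{Loj}, there is $\vartheta\in(1,2]$ such that, for small $a$,
\begin{equation}\label{loj}
0\le E(a)\le C|g(a)|^\vartheta.
\end{equation}
Let $\Gamma(a)=\mu(a)(\kappa(v)v^p,v)$ with $v=v(a)$, where $\mu(a)>0$ is chosen so that the mass is $\int u^p$. Then $\Gamma(0)=(u^p,u)$ and
\begin{equation}\label{resid}
\mathcal F(\Gamma(a))=\big(0,-\mu(g+bu^p)\big).
\end{equation}

\smallskip\noindent{\sc Step 2.} \emph{Spectral splitting.} By minimality, $Q_u\ge0$ on the orthogonal complement of $u^p$. By \eqref{key}, $\LL$ then has no eigenvalue $\lambda\ne0$ with $\Re\lambda\ge0$. Indeed, $\lambda=-Q_u(\eta)/\mathcal Z$ has negative real part unless it is zero.

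By Theorem \ref{small}, $(\sigma,\psi)\mapsto\eta$ maps $\ker\LL$ injectively into $N$. Differentiating \eqref{resid} at $a=0$ shows that $\Gamma'(0)$ is a right inverse of this map. So $\ker\LL=\Gamma'(0)N$. Define $\mathsf P$, with values in $N$, by
$$\av{\mathsf P(\sigma,\psi),\eta}=\int\psi\eta+\int\sigma M^{-1}\eta,\qquad\eta\in N.$$
It is bounded in the norm of $\X_0$, and $\mathsf P\LL=0$. For $(\sigma,\psi)=\Gamma'(0)\eta$ we have $\sigma=pu^p(h-[\psi]_p)$, so the right side above is the number $\mathcal Z$ of \eqref{key}. Therefore
\begin{equation}\label{mob}
\av{\mathsf P\Gamma'(0)\eta,\eta}>0\quad\hbox{for all}~\eta\in N\setminus\{0\}.
\end{equation}
Hence $\ker\mathsf P$ is an invariant complement of $\ker\LL$, and the spectrum of $\LL$ on it lies in $\{\Re\lambda<-\beta\}$ for some $\beta>0$.

\smallskip\noindent{\sc Step 3.} \emph{Conclusion.} By \eqref{mob}, a solution near $\Gamma(0)$ can be written uniquely as $U=\Gamma(a)+y$ with $a$ small and $\mathsf Py=0$. Let $r$ be small, and consider any interval $[0,T]$ on which $|a|+\|y\|_\X\le r$. There
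$$\Gamma'(a)\dot a+\dot y=\mathcal F(\Gamma(a))+\LL y+O(r\|y\|_\X)\quad\hbox{in}~\X_0.$$
Applying $\mathsf P$ gives $\mathsf P\Gamma'(a)\dot a=-\mu g+O(r\|y\|_\X)$. By \eqref{mob}, with constants independent of $r$ and $T$,
\begin{equation}\label{mod}
|\dot a|+\|\dot y-\LL y\|_{\X_0}\le C(|g|+r\|y\|_\X),\qquad\dot E\le-C^{-1}|g|^2+Cr^2\|y\|_\X^2.
\end{equation}
For $t_0\le t\le T$, the variation of constants formula gives
\begin{equation}\label{voc}
\|y(t)\|_\X\le Ce^{-\beta(t-t_0)}\|y(t_0)\|_\X+C\int_{t_0}^t\frac{e^{-\beta(t-t')}}{(t-t')^\gamma}\big(|g|+r\|y\|_\X\big)\,dt'.
\end{equation}
For small $r$, Young's inequality then yields
\begin{equation}\label{young}
\|y\|_{L^k(t_0,T;\X)}\le C\big(\|y(t_0)\|_\X+\|g\|_{L^k(t_0,T)}\big),\qquad k=2,\infty.
\end{equation}
Let $f=|g|+\|y\|_\X$ and $H(t)=\int_t^Tf^2$. We integrate the second inequality in \eqref{mod} and use \eqref{young} and \eqref{loj}. For small $r$ we get
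$$H(t)\le C\big(E(a(t))+\|y(t)\|_\X^2\big)\le Cf(t)^\vartheta.$$
So $f\le-C\frac d{dt}H^{1-1/\vartheta}$ wherever $H>0$, and therefore $\int_0^Tf\le Cf(0)^{\vartheta-1}$. By \eqref{mod} and \eqref{young},
$$\sup_{[0,T]}\big(|a|+\|y\|_\X\big)\le C\big(|a(0)|+f(0)^{\vartheta-1}\big).$$
For data close to $\Gamma(0)$ the right side is less than $r/2$. Hence the solution is global and the bound holds for all times, which proves stability.

Since $\dot a$ and $g$ are integrable in time, $a(t)\to a_\infty$ with $g(a_\infty)=0$. Then $y(t)\to0$ by \eqref{voc}. By \eqref{resid} and \eqref{loj}, the limit $\Gamma(a_\infty)$ is a steady state and $J(v(a_\infty))=J(u)$.
\end{proof}

\subsection{Stability and Morse index}

A solution $u$ is \emph{nondegenerate} if $\ker L_u=\{0\}$. Its \emph{Morse index} is the number of positive eigenvalues of $L_u$.

\begin{theorem}[Number of unstable eigenvalues]\label{index}
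Assume \eqref{range}, and let $u$ be a nondegenerate $\delta$--spike of Morse index $m$, with $\delta$ small. Then $\LL$ has no eigenvalues on the imaginary axis and exactly $m-1$ in $\{\Re\lambda>0\}$, counted with algebraic multiplicity. In particular, $(u^p,u)$ is stable if and only if $m=1$.
\end{theorem}

\begin{proof}
By Theorem \ref{small}, no $\LL_\tau$ has an eigenvalue on the boundary of the half-disc $\{\Re\lambda>0,\,|\lambda|<r_0\}$. Indeed, $\lambda=0$ is excluded by nondegeneracy, and $\lambda\mathcal Z$ is not real if $\lambda\ne0$ is imaginary. So the total multiplicity inside is independent of $\tau$, see \cite[Chapter IV, \S3]{Kato}. For $\tau=0,1$ the half-disc contains all the eigenvalues with $\Re\lambda\ge0$.

The operator $\LL_0$ is triangular. Its first diagonal entry is conjugate to $-M$ on functions of zero mean, which is negative. The second is self-adjoint. On $\psi=\eta+bu$ with $\eta\perp u^p$, its form is $-Q_u(\eta)-|b|^2\int u^{p+1}$, while that of $L_u$ is $-Q_u(\eta)+(p-1)|b|^2\int u^{p+1}$. It therefore has $m-1$ positive eigenvalues. The last claim follows from \cite[Theorems 5.1.1 and 5.1.3]{Henry}.
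\end{proof}

For $s=1$, Wei \cite{Wei97} constructed a boundary spike near each nondegenerate critical point $P_0$ of the mean curvature of $\partial\Omega$. For small $\e$ it is nondegenerate, and its Morse index is one plus the number of positive eigenvalues of the Hessian of the mean curvature at $P_0$, see \cite{Wei01,BS}. This gives the following consequence.

\begin{corollary}
Let $s=1$ and assume \eqref{range}. For small $\e$, the spike at $P_0$ is a stable steady state of \eqref{KS} if and only if $P_0$ is a local maximum point of the mean curvature.
\end{corollary}

\subsection{Instability near the Sobolev exponent}

\begin{theorem}[Instability]\label{unstable}
Let $1/2<s\le1$ and $n>2s$. There is $p_0=p_0(n,s)<p_*$ with the following property. For $p\in(p_0,p_*)$, any $\Omega$ and $D$, and small $\delta$, the steady state $(u^p,u)$ is unstable for every $\delta$--spike $u$. In particular, all least energy steady states are unstable for small $\e$.
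\end{theorem}

\begin{proof}
By \eqref{D} and Theorem \ref{liminst}, there are $0<\lambda_0<\lambda_1<\mu_0$ with $\D(\lambda_0)<0<\D(\lambda_1)$. For $\lambda\in[\lambda_0,\lambda_1]$, the operator $\lambda-L$ is injective on $L^2(\R^n)$. By Lemma \ref{compact}, if $\delta$ is small, \eqref{red} with $\tau=1$ and $\alpha=0$ has only the zero solution for these $\lambda$. By the Fredholm alternative it has a unique solution $\psi_\lambda$ for $\alpha=1$, which is real and continuous in $\lambda$.

We apply Lemma \ref{compact} to the normalized $\psi_\lambda$. The limit has $\alpha\ne0$ by injectivity, so $1+p[\psi_\lambda]_p\to\D(\lambda)$ as $\delta\to0$. Hence $1+p[\psi_\lambda]_p$ vanishes at some $\lambda\in(\lambda_0,\lambda_1)$. There \eqref{alpha} holds, so $\lambda$ is a positive eigenvalue of $\LL$. Instability follows from \cite[Theorem 5.1.3]{Henry}, and the last claim from Proposition \ref{shape}.
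\end{proof}

The integral \eqref{beta} vanishes exactly at $s=1/2$, the power considered in \cite{SV}. We do not know whether least energy spikes are stable for all subcritical $p$ when $s\le1/2$.

\end{document}
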